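# A trace identity and the localization theorem for quantized Gieseker varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Losev determined the parameters at which a quantized Gieseker variety has finite global dimension, and those at which abelian localization holds. We give a short proof of this theorem. Its core is a recursion for the multiplicities of exterior powers in an equivariant $D$-module, obtained by taking traces of commutators. We also correct the statement in one degenerate case.

## 1. Introduction

Fix $n,r\ge1$. Put $V=\mathbb C^n$, $G=\mathrm{GL}(V)$ and $\mathfrak g=\mathfrak{gl}(V)$. Let $R$ be either of the $G$-modules
$$R_n=\mathfrak{gl}(V)\oplus\operatorname{Hom}(V,\mathbb C^r),\qquad \bar R_n=\mathfrak{sl}(V)\oplus\operatorname{Hom}(V,\mathbb C^r).$$
Let $D=D(R)$ be the algebra of differential operators, and let $\Phi(\xi)\in D$ be the vector field by which $\xi\in\mathfrak g$ acts on $\mathbb C[R]$. For $\lambda\in\mathbb C$ put
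$$Q_\lambda=D/D\{\Phi(\xi)-\lambda\operatorname{tr}\xi:\xi\in\mathfrak g\},\qquad A_\lambda=Q_\lambda^G.$$
The two choices of $R$ give the algebras $\mathcal A_\lambda(n,r)$ and $\bar{\mathcal A}_\lambda(n,r)$ of [L1].

Let $\mu:T^*R\to\mathfrak g^*$ be the moment map, and take semistability with respect to $\theta=\det$. It is standard that $\mu$ is flat, that $G$ acts freely on $\mu^{-1}(0)^{ss}$, and that the Gieseker variety $\mathcal M=\mu^{-1}(0)^{ss}/G$ is a symplectic resolution of $\mu^{-1}(0)/\!/G$. For the Bernstein filtration, $\operatorname{gr}A_\lambda=\mathbb C[\mu^{-1}(0)]^G$.

Quantum Hamiltonian reduction gives a sheaf of algebras $\mathcal A^\theta_\lambda$ on $\mathcal M$ with global sections $A_\lambda$. The functor $\Gamma:\operatorname{Coh}(\mathcal A^\theta_\lambda)\to A_\lambda\text{-mod}$ has a left adjoint $\operatorname{Loc}$. *Abelian localization holds* if $\Gamma$, or equivalently $\operatorname{Loc}$, is an equivalence.

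Let $\mathbb Q_{\le n}$ be the set of rational numbers with denominator at most $n$, and put
$$\Sigma=\mathbb Q_{\le n}\cap(-r,0)=\{s/m:\ 1\le m\le n,\ -rm<s<0\}.$$

**Theorem A** (Losev [L1, Theorem 1.1]). *For either choice of $R$:*

1. *$A_\lambda$ has finite global dimension if and only if $\lambda\notin\Sigma$.*
2. *Abelian localization fails if and only if $\lambda+k\in\Sigma$ for some integer $k\ge0$. Explicitly, it fails exactly for $\lambda=s/m$ with $1\le m\le n$ and $s<0$, except that for $r=1$ it holds at all integers.*

The exception for $r=1$ is missing from the statement in [L1], and it is necessary. For $n=r=1$ and $R=\bar R_1$, the variety $\mathcal M$ is a point, so $\Gamma$ is an equivalence for every $\lambda$.

### Previous proofs

The case $r=1$ comes from the theory of rational Cherednik algebras [GS, KR, BE]. Losev's proof for general $r$ uses that case and the McGerty–Nevins exactness criterion [MN2]. It also uses highest weight categories $\mathcal O$, wall-crossing functors, restriction functors for Harish-Chandra bimodules, and a count of simple modules over Cartan subquotients.

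The simplest earlier proof I know is due to Etingof, Krylov, Losev and Simental [EKLS, §3]. They shorten Losev's argument using a character formula for the finite-dimensional representation. That formula rests on a matrix analogue of the Cherednik algebra and on the representation theory of ordinary Cherednik algebras. The later localization theorems of [L2] use the Gieseker case as an input.

### What is new

We replace the tools just listed by a direct proof of one statement. For a $D$-module $M$ and $\nu\in\mathbb C$, put
$$M[\nu]=\{m\in M:\ \Phi(\xi)m=\nu\operatorname{tr}(\xi)m\text{ for all }\xi\in\mathfrak g\}.$$
Call $M$ *$\lambda$-equivariant* if the action $\xi\mapsto\Phi(\xi)-\lambda\operatorname{tr}\xi$ integrates to a rational action of $G$. Put $F_n=\mathbb Q_{\le n}\cap[0,1)$.

**Theorem B.** *Let $M$ be any $\lambda$-equivariant $D$-module with $M[\lambda]\ne0$.*

*(a) If $\lambda\notin F_n$, then $M[\lambda-1]\ne0$.*

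*(b) If $-r-\lambda\notin F_n$, then $M[\lambda+1]\neq0$.*

The idea is to pass from $M[\lambda]$ to $M[\lambda-1]$ in $n$ steps, through the exterior powers $\Lambda^0V,\dots,\Lambda^nV$. When the relevant multiplicities are finite, they satisfy a two-term recursion (Lemma 1). Induction on $n$ reduces the theorem to that case.

To deduce Theorem A we use two general facts about Hamiltonian reduction, stated in §5. Both are also used in [L1], and neither identifies any parameter. The added exceptional case also uses the classical description of $A_0$ for $r=1$. No result proved in [L1] or [EKLS] is used.

Several ideas have antecedents. Reducing to finite-dimensional modules by induction is the strategy of [BE] and [L1]. Traces of commutators were used for Cherednik algebras in [BEG, §5]. Comparing kernels of reduction functors follows [MN2] and [BG]. The module $M_1$ in Lemma 4 is of the kind used in [CEE], [BG] and [EKLS].

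## 2. Preliminaries

**Equivariant modules.** Being $\lambda$-equivariant depends only on $\lambda+\mathbb Z$. On such modules the functors $M\mapsto M[\lambda+k]$ are exact. The $(D,A_\lambda)$-bimodule $Q_\lambda$ is $\lambda$-equivariant, and
$$\operatorname{Hom}_D(Q_\lambda,M)=M[\lambda],\qquad (Q_\lambda\otimes_{A_\lambda}E)[\lambda]=E$$
for every $A_\lambda$-module $E$.

We have $D(R_n)=D(\mathbb C)\otimes D(\bar R_n)$, with $\Phi(\mathfrak g)$ in the second factor. Restriction of scalars and the functor $M\mapsto\mathbb C[t]\otimes M$ show that the two versions of Theorem B are equivalent.

**Coordinates.** For a point $(a,\iota)\in R$, let $X$ and $v$ be the transposes of the matrices $a$ and $\iota$. Their entries $X_{ij}$ and $v_{ib}$ are functions on $R$. Let $Y_{ij}$ and $w_{bi}$ be the constant vector fields with
$$[Y_{ij},X_{st}]=\delta_{it}\delta_{js}-\tfrac1n\delta_{ij}\delta_{st},\qquad [w_{ai},v_{jb}]=\delta_{ab}\delta_{ij}.$$
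These are the relations for $\bar R_n$; for $R_n$, omit the term with $\frac1n$. In both cases
$$\Phi_{ij}:=\Phi(E_{ij})=\sum_l(X_{il}Y_{lj}-X_{lj}Y_{il})+\sum_a v_{ia}w_{aj}.\tag{1}$$
In particular, $\Phi(\mathrm{Id})=\sum v_{ia}w_{ai}$. On symbols, the equation $\mu=0$ reads $[X,Y]+vw=0$.

**A symmetry.** Define an automorphism $\sigma$ of $D$ by
$$X_{ij}\mapsto X_{ji},\quad Y_{ij}\mapsto Y_{ji},\quad v_{ia}\mapsto w_{ai},\quad w_{ai}\mapsto-v_{ia}.$$
It sends $\Phi_{ij}$ to $-\Phi_{ji}-r\delta_{ij}$. Twisting by $\sigma$ therefore takes $\lambda$-equivariant modules to $(-r-\lambda)$-equivariant modules, and
$$(\sigma^*M)[\nu]=M[-r-\nu],\qquad A_\lambda\cong A_{-r-\lambda}.\tag{2}$$
Thus part (b) of Theorem B follows from part (a).

**Classical invariant theory.** We use Hilbert's finiteness theorem and the first fundamental theorem for matrices, vectors and covectors (see [P]). They have the following consequences, where statements about $D$ follow from those about $\operatorname{gr}D$ by induction on degree.

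* **(I1)** For a finite-dimensional $G$-module $W$, the right $A_\lambda$-module $(W\otimes Q_\lambda)[\lambda]$ is finitely generated. Here $\mathfrak g$ acts diagonally.
* **(I2)** The algebra $\mathbb C[T^*R]^G$ is generated by the functions $\operatorname{tr}P$ and the entries of $wPv$, where $P$ runs over words in $X,Y$.
* **(I3)** For $k\ge1$, a semi-invariant of weight $\det^k$ is a sum of products of $k$ semi-invariants of weight $\det$. Hence the $\det^k$-isotypic components $D^{(k)}\subset D$ satisfy $D^{(j+k)}=D^{(j)}D^{(k)}$ for $j,k\ge0$.

## 3. Three lemmas

### The trace identity

**Lemma 1.** *Let $M$ be a $D(\bar R_n)$-module for which the spaces $H_k=(\Lambda^kV\otimes M)[\lambda]$ have finite dimensions $d_k$. Then, for $0\le k<n$,*
$$(k+1)\Big(\lambda+r-\frac{k+1}n\Big)d_{k+1}=(n-k)\Big(\lambda-\frac kn\Big)d_k.\tag{3}$$

Note that $H_0=M[\lambda]$ and $H_n\cong M[\lambda-1]$.

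*Proof.* On $\Lambda^\bullet V$, let $\psi_i$ be exterior multiplication by the $i$th basis vector, and let $\psi_i^*$ be the dual contraction. The matrix unit $E_{ij}$ acts by $e_{ij}=\psi_i\psi_j^*$. The operators
$$x=\sum_{i,j} X_{ij}e_{ji},\qquad y=\sum_{i,j} Y_{ij}e_{ji},\qquad \Omega=\sum_{a,i,j} v_{ia}w_{aj}e_{ji},$$
$$\alpha_a=\sum_i w_{ai}\psi_i,\qquad \beta_a=\sum_i v_{ia}\psi_i^*$$
on $\Lambda^\bullet V\otimes M$ commute with the diagonal action of $\mathfrak g$. So $x,y,\Omega$ preserve $H_k$, while $\alpha_a:H_k\to H_{k+1}$ and $\beta_a:H_{k+1}\to H_k$.

On $\Lambda^kV\otimes M$ we compute, using (1),
$$\begin{aligned}
[y,x]&=\sum[Y_{ij},X_{st}]\,e_{ji}e_{ts}+\sum X_{st}Y_{ij}\,[e_{ji},e_{ts}]\\
&=\sum e_{ji}e_{ij}-\frac{k^2}n+\sum e_{ji}(X_{il}Y_{lj}-X_{lj}Y_{il})\\
&=\sum e_{ji}(e_{ij}+\Phi_{ij})-\frac{k^2}n-\Omega .
\end{aligned}$$
On $H_k$ we have $e_{ij}+\Phi_{ij}=\lambda\delta_{ij}$, so $[y,x]=k\lambda-k^2/n-\Omega$ there. A commutator has trace zero, hence
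$$\operatorname{Tr}_{H_k}\Omega=k(\lambda-k/n)\,d_k.\tag{4}$$

The commutation relations and the formula for $\Phi(\mathrm{Id})$ give
$$\sum_a\alpha_a\beta_a=\Omega+r(k+1)\ \text{ on }H_{k+1},\qquad \sum_a\beta_a\alpha_a=n\lambda-k-\Omega\ \text{ on }H_k.$$
These two operators have the same trace. Substituting (4) gives (3). ∎

### A finiteness criterion

**Lemma 2.** *Let $R=\bar R_n$ with $n\ge2$. A two-sided ideal $I\subset A_\lambda$ that contains a power of $\operatorname{tr}X^2$ has finite codimension.*

*Proof.* The radical $J$ of $\operatorname{gr}I$ is a Poisson ideal of $\mathbb C[\mu^{-1}(0)]^G$ containing $\operatorname{tr}X^2$. It suffices to show that $J$ contains the generators of positive degree in (I2).

Bracketing with $\operatorname{tr}Y^2$ shows that $J$ contains $\operatorname{tr}XY$ and $\operatorname{tr}Y^2$. These three quadratic functions generate the action of $\mathfrak{sl}_2$ by linear substitutions of the pair $(X,Y)$. So $J$ contains every nontrivial irreducible $\mathfrak{sl}_2$-submodule. In particular, it contains all coefficients in $s,t$ of
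$$\operatorname{tr}(sX+tY)^\ell\quad\text{and}\quad w(sX+tY)^\ell v\qquad(\ell\ge1).\tag{5}$$

Put $u=wv$, an $r\times r$ matrix. For $a\ne b$,
$$\{(wYv)_{ab},(wXv)_{ab}\}=(1-\tfrac1n)\,u_{ab}^2 .$$
Hence $u_{ab}\in J$, and then $u_{bb}-u_{aa}=\{u_{ab},u_{ba}\}\in J$. Also $\operatorname{tr}u=-\operatorname{tr}[X,Y]=0$. Thus $wv\equiv0$ modulo $J$.

We now show that $wPv\equiv0$ for every word $P$, by induction on its length (compare [N, Lemma 2.9]). Since $[X,Y]=-vw$, exchanging adjacent letters $X$ and $Y$ changes $wPv$ by $\pm(wP_1v)(wP_2v)$, with $P_1,P_2$ shorter than $P$. Modulo $J$, therefore, $wPv$ depends only on the numbers of $X$'s and $Y$'s in $P$. It then vanishes by (5).

The same exchange changes $\operatorname{tr}P$ by $\pm\operatorname{tr}(wP_2P_1v)\equiv0$. So (5) also gives $\operatorname{tr}P\equiv0$ for every nonempty word. ∎

### Separating eigenvalues

Let $n=n_1+n_2$ with $n_1,n_2\ge1$, and let $L=\mathrm{GL}_{n_1}\times\mathrm{GL}_{n_2}$. The characteristic polynomial identifies $B_n=\mathfrak g/\!/G$ with the space of monic polynomials of degree $n$. Let
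$$\operatorname{res}(p_1,p_2)=\prod_{p_1(z)=0}p_2(z)$$
be the resultant, with roots counted with multiplicity. Define the open sets $B^\circ\subset B_{n_1}\times B_{n_2}$ and $R^\circ\subset R_{n_1}\times R_{n_2}$ by $\operatorname{res}\ne0$. The multiplication map $B^\circ\to B_n$ is étale.

Define $\lambda$-equivariant $D(R^\circ)$-modules as before, using the group $L$. For such a module $N$, let $N[\nu_1,\nu_2]$ be the subspace on which $\mathfrak{gl}_{n_i}$ acts by $\nu_i\operatorname{tr}$ for $i=1,2$.

**Lemma 3.** *Below, all modules are $\lambda$-equivariant and $\nu$ runs over $\lambda+\mathbb Z$.*

*(a) For every $D(R_n)$-module $M$ there is a $D(R^\circ)$-module $N$ with $N[\nu,\nu]\cong\mathbb C[B^\circ]\otimes_{\mathbb C[B_n]}M[\nu]$ for all $\nu$.*

*(b) For every $D(R^\circ)$-module $N$ there is a $D(R_n)$-module $M$ with $M[\nu]\cong N[\nu,\nu]$ for all $\nu$.*

*Proof.* A coprime factorization $p_1p_2$ of the characteristic polynomial of a matrix $a$ determines the decomposition $V=\ker p_1(a)\oplus\ker p_2(a)$. Hence
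$$\widetilde R:=B^\circ\times_{B_n}R_n\cong G\times^LR^\circ .$$
By descent along the principal $L$-bundle $G\times R^\circ\to\widetilde R$, restriction to $R^\circ$ is an equivalence from $\lambda$-equivariant modules on $\widetilde R$ to those on $R^\circ$. Its inverse is
$$N\mapsto\widetilde N=(\mathbb C[G]\,{\det}^{-\lambda}\otimes N)^L.$$
This formula shows that $\widetilde N[\nu]={\det}^{-\nu}\otimes N[\nu,\nu]$.

The map $\widetilde R\to R_n$ is affine, étale and $G$-equivariant. For (a), take $\widetilde N$ to be the pullback $\mathbb C[B^\circ]\otimes_{\mathbb C[B_n]}M$. For (b), take $M$ to be $\widetilde N$ with scalars restricted along $D(R_n)\to D(\widetilde R)$. ∎

## 4. Proof of Theorem B, and its sharpness

By (2) it suffices to prove (a). We take $R=\bar R_n$, assume $\lambda\notin F_n$, and use induction on $n$.

Let $n=1$ and suppose $M[\lambda-1]=0$. Then every $w_{a1}$ kills $M[\lambda]$, and hence so does $\Phi(\mathrm{Id})$. This operator acts by $\lambda\ne0$, so $M[\lambda]=0$.

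Let $n\ge2$, and consider the bimodule
$$U=Q_\lambda/D\cdot Q_\lambda[\lambda-1].$$
Then $U[\lambda-1]=0$ and $U[\lambda]=A_\lambda/I$, where $I$ is a two-sided ideal with $UI=0$. If $M[\lambda-1]=0$, every homomorphism $Q_\lambda\to M$ factors through $U$. Since $U$ is generated by $U[\lambda]$, it suffices to prove that $U[\lambda]=0$.

*Step 1: $I$ contains a power of $\operatorname{tr}X^2$.* Suppose not, and consider the $D(R_n)$-module $U'=\mathbb C[t]\otimes U$. The support of the $\mathbb C[B_n]$-module generated by $1\otimes1\in U'[\lambda]$ contains a polynomial $p$ at which $\operatorname{tr}X^2\ne0$. Since $X$ here is the traceless part of the matrix, $p$ has at least two distinct roots. Write $p=p_1p_2$ with coprime factors of positive degrees $n_1,n_2$.

The map $B^\circ\to B_n$ is flat and its image contains $p$. Lemma 3(a), applied to $U'$, therefore gives a module $N$ with
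$$N[\lambda,\lambda]\ne0,\qquad N[\lambda-1,\lambda-1]=0.$$
Regard $N$ as a module over $D(R_{n_1})\otimes D(R_{n_2})$. Since $F_{n_i}\subset F_n$, the induction hypothesis applies to each factor in turn, with the weight for the other factor fixed. It gives $N[\lambda-1,\lambda]\ne0$ and then $N[\lambda-1,\lambda-1]\ne0$, a contradiction.

*Step 2: apply the trace identity.* By Lemma 2, $A_\lambda/I$ is finite-dimensional. By (I1), each space $(\Lambda^kV\otimes U)[\lambda]$ is a finitely generated right $A_\lambda/I$-module, so its dimension $d_k$ is finite. We have $d_n=0$, and $\lambda\ne k/n$ for $0\le k<n$. Formula (3) now gives $d_{n-1}=\dots=d_0=0$. Thus $U[\lambda]=0$. ∎

The next lemma shows that no element of $F_n$ can be dropped from Theorem B. It supplies the negative statements in Theorem A.

**Lemma 4.** *Let $\lambda\in\mathbb Q_{\le n}$ with $\lambda\ge0$. There is a finitely generated $\lambda$-equivariant $D$-module $M$ with $M[\lambda]\ne0$ and $M[\nu]=0$ for all negative $\nu\in\lambda+\mathbb Z$.*

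*Proof.* It suffices to find any $D(R_n)$-module with the last two properties. A nonzero vector of $M[\lambda]$ then generates a quotient of $Q_\lambda$ with all the required properties, for either choice of $R$.

Write $\lambda=s/m$ with $1\le m\le n$. We first construct a module for $R_m$. The centralizer in $\mathrm{SL}_m$ of a regular nilpotent matrix is $Z\times H$, where $Z$ is the center and $H$ is unipotent. The orbit map $\mathrm{SL}_m/H\to\mathfrak{gl}_m$ is a finite étale cover of the orbit followed by a locally closed embedding. Let $T$ be the $D(\mathfrak{gl}_m)$-module obtained as the degree-zero direct image of the structure sheaf.

The module $T$ is $\mathrm{SL}_m$-equivariant. By construction, it contains the sections over $\mathrm{SL}_m/H$ of the determinant of the normal bundle of the orbit. This line bundle is equivariantly trivial because $H$ is unipotent. So $T\supset\mathbb C[\mathrm{SL}_m/H]$. Since $H$ has a nonzero fixed vector in every nonzero representation, $T$ contains every irreducible $\mathrm{SL}_m$-module.

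On the $D(R_m)$-module $T\otimes\mathbb C[v]$, the operator $\Phi(\mathrm{Id})$ is the degree in $v$. Hence $(T\otimes\mathbb C[v])[\nu]=0$ for $\nu<0$. On the other hand, there is a nonzero $\mathrm{SL}_m$-invariant vector of degree $s$ in $v$, and it lies in $(T\otimes\mathbb C[v])[\lambda]$. Let $M_1$ be the submodule it generates. If $m=n$, we are done.

If $m<n$, consider the function
$$f=\det(v_1,Xv_1,\dots,X^{n-m-1}v_1)$$
on $R_{n-m}$, where $v_1$ is the first column of $v$. It has weight $\det$. So the module $M_2=\mathbb C[R_{n-m}][f^{-1}]f^\lambda$ is $\lambda$-equivariant, and $M_2[\lambda]\supset\mathbb C[B_{n-m}]f^\lambda$. Put $N=(M_1\otimes M_2)[\operatorname{res}^{-1}]$. Then
$$N[\nu,\nu]=(M_1[\nu]\otimes M_2[\nu])[\operatorname{res}^{-1}].$$
This vanishes for $\nu<0$. It is nonzero for $\nu=\lambda$, because $\operatorname{res}$ is monic in the constant coefficient of $p_2$ and therefore acts injectively on $M_1[\lambda]\otimes\mathbb C[B_{n-m}]$. Now apply Lemma 3(b). ∎

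## 5. Proof of Theorem A

Let $\mathcal C$ be the category of finitely generated $\lambda$-equivariant $D$-modules. The functor $M\mapsto M[\lambda]$ identifies $A_\lambda$-mod with a Serre quotient of $\mathcal C$, and $Q_\lambda\otimes_{A_\lambda}-$ is a right inverse to it. Call $M\in\mathcal C$ *unstable* if its singular support contains no semistable point.

We use the following two general results.

* **(G1)** ([BL, Proposition 2.8]; see also [BPW, §5.5].) Microlocal Hamiltonian reduction $\pi:\mathcal C\to\operatorname{Coh}(\mathcal A_\lambda^\theta)$ is the Serre quotient by the unstable modules. It sends $Q_\lambda$ to $\mathcal A^\theta_\lambda$, so $\operatorname{Loc}E=\pi(Q_\lambda\otimes_{A_\lambda}E)$.
* **(G2)** ([MN1, Theorem 1.1].) The algebra $A_\lambda$ has finite global dimension if and only if $\mathbf L\!\operatorname{Loc}$ is an equivalence of bounded derived categories. This holds whenever the moment map is flat and the reduction is a symplectic resolution obtained from a free action.

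In particular, abelian localization implies finite global dimension.

Instability can be read off from semi-invariants:
$$\pi(M)=0\iff M[\lambda+k]=0\text{ for all }k\gg0.\tag{6}$$
To see this, choose a $G$-stable good filtration on $M$. Then $\bigoplus_{k\ge0}\operatorname{gr}M[\lambda+k]$ is a finitely generated graded module over the ring of semi-invariants whose $\operatorname{Proj}$ is $\mathcal M$. Its associated sheaf is the descent of $\operatorname{gr}M$ along the principal bundle $\mu^{-1}(0)^{ss}\to\mathcal M$. Each side of (6) says that this sheaf is zero.

There are four cases.

**Case 1: $\lambda\notin\mathbb Q_{\le n}$, or $\lambda\ge0$.** For every integer $k\ge0$, neither $\lambda+k+1$ nor $-r-\lambda-k$ lies in $F_n$. By Theorem B,
$$M[\lambda+k]=0\iff M[\lambda+k+1]=0.$$
By (6), the quotient functors $\pi$ and $M\mapsto M[\lambda]$ have the same kernel. Hence $\operatorname{Loc}$ is an equivalence, and $A_\lambda$ has finite global dimension.

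If $\lambda\notin\Sigma$, then $\lambda$ or $-r-\lambda$ falls under this case. By (2), $A_\lambda$ has finite global dimension for every $\lambda\notin\Sigma$.

**Case 2: $\lambda\in\Sigma$.** Since $\lambda>-r$, Theorem B(b) and (6) show that $\pi(M)=0$ implies $M[\lambda]=0$. So there is an exact functor $\Gamma':\operatorname{Coh}(\mathcal A^\theta_\lambda)\to A_\lambda\text{-mod}$ with $\Gamma'(\pi M)=M[\lambda]$. It satisfies $\Gamma'\circ\mathbf L\!\operatorname{Loc}\cong\mathrm{id}$. If $A_\lambda$ had finite global dimension, (G2) would make $\Gamma'$ a derived equivalence, so it would kill no nonzero object.

Choose $\lambda_0\ge0$ in $\lambda+\mathbb Z$, and let $M$ be the module of Lemma 4 for $\lambda_0$. Theorem B(b) gives $M[\lambda_0+k]\ne0$ for all $k\ge0$, so $\pi M\ne0$. But $\Gamma'(\pi M)=M[\lambda]=0$.

Thus $A_\lambda$ has infinite global dimension, and abelian localization fails. This completes part (1).

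**Case 3: $\lambda\le-r$, and $\lambda+k\in\Sigma$ for some integer $k>0$.** Apply Lemma 4 to $-r-\lambda$ and twist by $\sigma$. This gives $M\in\mathcal C$ with $E:=M[\lambda]\ne0$ and $M[\lambda+k]=0$.

Put $\widehat M=Q_\lambda\otimes_{A_\lambda}E$, and let $K$ be the kernel of the natural map $\widehat M\to M$. Then $K[\lambda]=0$. The numbers $\lambda+1,\dots,\lambda+k$ are negative, so Theorem B(a) gives $K[\lambda+k]=0$. Hence $\widehat M[\lambda+k]=0$.

Since $\widehat M$ is generated by $E$, (I3) gives, for all $j\ge0$,
$$\widehat M[\lambda+k+j]=D^{(j)}D^{(k)}E=D^{(j)}\widehat M[\lambda+k]=0.$$
By (6), $\operatorname{Loc}E=0$. So abelian localization fails.

Cases 1–3 cover every parameter except those at which the statement of [L1] needs correction.

**Case 4: $r=1$ and $\lambda$ is a negative integer.** Case 1 at the parameter $0$ identifies the quotient $\mathcal C/\ker\pi$ with $A_0$-mod. Under this identification $\operatorname{Loc}=P\otimes_{A_\lambda}-$, where the bimodule $P=Q_\lambda[0]$ is finitely generated on each side. By part (1) and (G2), $P\otimes^{\mathbf L}_{A_\lambda}-$ is a derived equivalence. In particular, $P\neq0$ and $\operatorname{End}_{A_0}(P)=A_\lambda^{op}$.

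By [GG, Theorem 1.3.1] at parameter zero, $A_0\cong D(\mathfrak h)^{\mathfrak S_n}$, where $\mathfrak h$ is the Cartan subalgebra of $\mathfrak{gl}_n$ or $\mathfrak{sl}_n$. This algebra is a simple Noetherian domain [Mo].

If $P$ were torsion over $A_0$, some nonzero element of $A_0$ would kill a finite set of right $A_\lambda$-generators of $P$. It would then kill $P$, contradicting simplicity. So there is a nonzero map $P\to A_0$, and simplicity makes $P$ a generator of $A_0$-mod.

A generator is projective over its endomorphism ring. Hence $\operatorname{Loc}$ is exact. An exact functor that induces an equivalence of bounded derived categories is an equivalence, so abelian localization holds. This completes part (2). ∎

## References

[BE] R. Bezrukavnikov, P. Etingof, *Parabolic induction and restriction functors for rational Cherednik algebras*, Selecta Math. 14 (2009); arXiv:0803.3639.

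[BEG] Yu. Berest, P. Etingof, V. Ginzburg, *Cherednik algebras and differential operators on quasi-invariants*, Duke Math. J. 118 (2003); arXiv:math/0111005.

[BG] G. Bellamy, V. Ginzburg, *Hamiltonian reduction and nearby cycles for mirabolic D-modules*, Adv. Math. 269 (2015); arXiv:1207.1797.

[BL] R. Bezrukavnikov, I. Losev, *Etingof's conjecture for quantized quiver varieties*, Invent. Math. 223 (2021); arXiv:1309.1716.

[BPW] T. Braden, N. Proudfoot, B. Webster, *Quantizations of conical symplectic resolutions I: local and global structure*, Astérisque 384 (2016); arXiv:1208.3863.

[CEE] D. Calaque, B. Enriquez, P. Etingof, *Universal KZB equations: the elliptic case*, Progr. Math. 269 (2009).

[EKLS] P. Etingof, V. Krylov, I. Losev, J. Simental, *Representations with minimal support for quantized Gieseker varieties*, Math. Z. 298 (2021); arXiv:2002.06741.

[GG] W. L. Gan, V. Ginzburg, *Almost-commuting variety, D-modules, and Cherednik algebras*, Int. Math. Res. Pap. (2006); arXiv:math/0409262.

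[GS] I. Gordon, J. T. Stafford, *Rational Cherednik algebras and Hilbert schemes*, Adv. Math. 198 (2005).

[KR] M. Kashiwara, R. Rouquier, *Microlocalization of rational Cherednik algebras*, Duke Math. J. 144 (2008).

[L1] I. Losev, *Representation theory of quantized Gieseker varieties, I*, arXiv:1611.08470.

[L2] I. Losev, *Localization theorems for quantized symplectic resolutions*, arXiv:2103.11193.

[MN1] K. McGerty, T. Nevins, *Derived equivalence for quantum symplectic resolutions*, Selecta Math. 20 (2014); arXiv:1108.6267.

[MN2] K. McGerty, T. Nevins, *Compatibility of t-structures for quantum symplectic resolutions*, Duke Math. J. 165 (2016); arXiv:1312.7180.

[Mo] S. Montgomery, *Fixed Rings of Finite Automorphism Groups of Associative Rings*, Lecture Notes in Math. 818, Springer, 1980.

[N] H. Nakajima, *Lectures on Hilbert Schemes of Points on Surfaces*, Amer. Math. Soc., 1999.

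[P] C. Procesi, *The invariant theory of $n\times n$ matrices*, Adv. Math. 19 (1976).
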